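\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Note}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\one}{\langle1\rangle}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}

\title{The Spectrum of the Orr--Sommerfeld Problem\\
with Linear Profile for All Wave Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all eigenvalues of the Orr--Sommerfeld problem for plane Couette
flow as $\alpha R\to\infty$, uniformly in the wave number $\alpha\in(0,\infty)$
and with no excluded zones. Away from the two wall points they are governed by
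one elementary five-term equation. The knot of the limit spectral graph splits
into two knots, which merge when $\alpha$ reaches $\frac14\ln(\alpha R)$. We
also find the exact numbering of the eigenvalues on the imaginary axis and the
asymptotics of the Reynolds numbers at which eigenvalues collide.
\end{abstract}

\section*{Introduction}

Two-dimensional disturbances of plane Couette flow are described by the
Orr--Sommerfeld problem
\[
(D^2-\alpha^2)^2y=i\alpha R\,(x-\tilde c)(D^2-\alpha^2)y,\qquad
y(\pm1)=y'(\pm1)=0 .
\]
Here $D=d/dx$, $\alpha>0$ is the wave number, $R$ is the Reynolds number and
$\tilde c$ is the phase speed. With $\eps=1/(\alpha R)$ and
$\lambda=\tilde c+i\eps\alpha^2$ the problem becomes
\begin{equation}\label{os}
-i\eps w''=(x-\lambda)w,\qquad w=y''-\alpha^2y,\qquad y(\pm1)=y'(\pm1)=0 .
\end{equation}
Its spectrum is discrete and symmetric about the imaginary axis. Morawetz
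\cite{Mo} showed that as $\eps\to0$ the eigenvalues can accumulate only on the
segments $[\pm1,-i/\sqrt3]$ and the ray $[-i/\sqrt3,-i\infty)$. The point
$-i/\sqrt3$ is called the knot. The same graph occurs for the model problem
with the conditions $w(\pm1)=0$, studied by Shkalikov \cite{Sh97}. For the
classical background see \cite{DR}, and for stability see \cite{Wa,Ro}.

The closest earlier work is that of Dyachenko and Shkalikov \cite{DS}. They
proved that near each segment the eigenvalues of \eqref{os} lie on two curves,
an effect also discussed by Chapman \cite{Ch}. They obtained asymptotic formulas
on these curves and on the ray. Their theorems have three restrictions. The wave
number is fixed. Neighbourhoods of $\pm1$ of radius much larger than
$\eps^{1/3}$ are left out. So is a neighbourhood of the knot of size
$\eps^{1/2}|\ln\eps|$. Each of these neighbourhoods contains an unbounded
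number of eigenvalues.

Shkalikov \cite{Sh03a,Sh03b} extended the limit graph and the leading terms of
the counting functions to a class of analytic monotone profiles, again for fixed
$\alpha$ and away from the ends and the knot. The modes near $\pm1$ were related
to the zeros of $\int_z^\infty\Ai$ by Wasow \cite{Wa}. Almog and Helffer
\cite{AH1} used the corresponding half-line problems, with an exponential
weight, to bound the least stable part of the spectrum. In \cite{AH2} they
proved, for bounded $\alpha$ and a wide class of profiles, that there is an
eigenvalue close to the first of Wasow's modes. At the knot, Shkalikov and
Tumanov \cite{ST} determined all collisions of eigenvalues for the model
problem. For problem \eqref{os} itself, Skorokhodov \cite{Sk} found by
high-precision computation a sequence of Reynolds numbers with double
eigenvalues.

Our aim is to remove all three restrictions of \cite{DS}. We show that for
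$\eps$ below an absolute constant and for every $\alpha>0$, the eigenvalues
outside $O(\eps^{1/3})$-neighbourhoods of $\pm1$ are approximated, one to one,
by the roots of
\[
X^2+Y^2+KX+K^*Y=1 .
\]
Here $X,Y$ are explicit exponentials and $K,K^*$ are explicit amplitudes. The
remaining eigenvalues are given by the zeros of a half-line function. The
reduction of \eqref{os} to integrals of Airy functions is classical, and our use
of the three-term Airy identity follows \cite{DS}. The new ingredient is an
estimate of the whole determinant that is uniform in $\alpha$ and keeps all five
competing terms. Nonlinear profiles are not considered.

The paper is arranged as follows. In Section~\ref{s1} we write down the
characteristic determinant and confine its zeros to a half-strip.
Section~\ref{s2} contains the main result, Theorem~\ref{main}.

Section~\ref{s3} treats the segments. Theorem~\ref{seg} extends the main theorem
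of \cite{DS} to all $\alpha$ and shows where the two curves merge. For bounded
$\alpha$ it improves the remainder in the quantization rule from $O(j^{-1/2})$
to $O(j^{-1})$.

In Section~\ref{s4} we find the eigenvalues on the ray with their exact numbers
(Theorem~\ref{ray}) and resolve the knot into two knots (Theorem~\ref{knot}).

Finally, in Section~\ref{s5} we fix $\alpha$ outside a countable set and find
all multiple eigenvalues for large $R$ (Theorem~\ref{mult}). In particular, we
prove that the sequence observed in \cite{Sk} is infinite.

\section{The characteristic determinant}\label{s1}

We use the notation
\[
h=\eps^{1/2},\quad \sigma=\eps^{1/3},\quad \mu=i\lambda,\quad q=\alpha\sigma,
\quad p=iq,\quad \omega=e^{2\pi i/3},\quad \zeta(z)=\tfrac23z^{3/2},
\]
and regard functions of $\lambda$ also as functions of $\mu$. Unless stated
otherwise, branches are principal, $\eps$ is smaller than an absolute constant,
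and the constants $c,C>0$ and those in $O$, $\lesssim$, $\asymp$ are absolute.
In particular, they do not depend on $\alpha$.

The substitution $z=(\mu-ix)/\sigma$ turns the equation for $w$ into
$w_{zz}=zw$. The ends $x=-1$ and $x=1$ become
\[
u=\frac{\mu+i}{\sigma},\qquad v=\frac{\mu-i}{\sigma},\qquad\text{with}\quad
pu=-\alpha(1+\lambda),\quad pv=\alpha(1-\lambda).
\]
The boundary conditions are equivalent to
$\int_{-1}^1e^{\pm\alpha x}w\,dx=0$, that is, to $\int_v^ue^{\pm pz}w\,dz=0$.

For complex $z$ and $p$ introduce the generalized Airy function (cf.\
\cite{DR})
\begin{equation}\label{G}
G(z,p)=\int_0^\infty e^{pt}\Ai(z+t)\,dt
=\frac1{2\pi i}\int_{\RE s=s_0}\frac{e^{s^3/3-zs}}{s-p}\,ds,
\qquad s_0>\max\{0,\RE p\}.
\end{equation}
The second form follows from the usual contour integral for $\Ai$. Put
$G_j(z,p)=G(\omega^jz,\omega^{-j}p)$ for $j=0,\pm1$. These three functions are
integrals of the same integrand over three contours that together encircle the
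pole. Hence
\begin{equation}\label{three}
G_0+G_1+G_{-1}=e^{p^3/3-pz}.
\end{equation}
Set $U_j(p)=e^{pu}G_j(u,p)$, $V_j(p)=e^{pv}G_j(v,p)$ and
$f\wedge g=f(p)g(-p)-f(-p)g(p)$. Since
$V_j-U_j=\int_v^ue^{pz}\omega^j\Ai(\omega^jz)\,dz$, the eigenvalues, with their
algebraic multiplicities, are the zeros of
\begin{equation}\label{Delta}
\Delta=(V_0-U_0)\wedge(V_1-U_1)=(V_1-U_1)\wedge(V_{-1}-U_{-1}).
\end{equation}
This function is real for real $\mu$. Up to a factor independent of $\mu$, it is
the determinant built from two solutions with fixed Cauchy data at $x=0$.
Therefore it is entire in $\mu$ of order at most $1/2$.

\begin{Lemma}\label{airy}
Let $|z|$ be large, $|\arg z|\le5\pi/6$ and $|\sqrt z-p|\ge|z|^{1/2}/8$. Then
\[
G(z,p)=\chi\,e^{p^3/3-pz}+\frac{e^{-\zeta(z)}\one}{2\sqrt\pi\,z^{1/4}(\sqrt z-p)},
\]
where $\one$ denotes $1+O(|z|^{-3/2})$, and $\chi=1$ if $\RE p>\RE\sqrt z$,
$\chi=0$ otherwise.
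\end{Lemma}

\begin{proof}
Let $\eta=|z|^{-1/4}$. Move the line in \eqref{G} to $\RE s=\RE\sqrt z+\eta$ if
$\chi=0$, and to $\RE s=\RE\sqrt z-\eta$ if $\chi=1$. The residue gives the first
term, and $|s-p|\ge\eta$ on the new line. Put $s=\sqrt z+i\eta t$ and
$A=\sqrt z-p$. Then $\IM t=\mp1$, and the integral equals
\[
\frac{\eta\,e^{-\zeta(z)}}{2\pi A}\int e^{-\eta^2\sqrt z\,t^2}\,
\frac{e^{-i\eta^3t^3/3}}{1+i\eta t/A}\,dt .
\]
We have $\RE(\eta^2\sqrt z)\ge1/4$, $\eta/A=O(\eta^3)$ and
$|1+i\eta t/A|^{-1}=|A|/|s-p|\le1+|t|$. So the fraction under the integral is
\[
1-\frac{i\eta^3t^3}{3}-\frac{i\eta t}{A}
+O\bigl(\eta^6(1+|t|)^7e^{\eta^3|t|^2}\bigr).
\]
The odd terms integrate to zero by Cauchy's theorem, and $\eta^6=|z|^{-3/2}$.
\end{proof}

In particular, for imaginary $p$, large $|z|$ and $0\le\pm\arg z\le2\pi/3$,
\begin{equation}\label{Gj}
G_0=\frac{e^{-\zeta(z)}\one}{2\sqrt\pi z^{1/4}(\sqrt z-p)},\qquad
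G_{\mp1}=\chi e^{p^3/3-pz}\pm\frac{ie^{\zeta(z)}\one}{2\sqrt\pi z^{1/4}(\sqrt z+p)} .
\end{equation}
Here $|\sqrt z\pm p|\asymp|z|^{1/2}+|p|$. The pole term can occur only in
$G_{-1}(z,-iq)$ and $G_1(z,iq)$. It is present there exactly when $q$ exceeds a
threshold lying between $|z|^{1/2}/\sqrt3$ and $2|z|^{1/2}/\sqrt3$.

\begin{Note}\label{small}
The determinant $\Delta$ is odd and entire in $\alpha$, so $\Delta/\sinh2\alpha$
is holomorphic in $|\alpha|\le1$. The asymptotic formulas in Lemmas
\ref{strip}--\ref{five} will be derived for real $\alpha\ge1/2$. The same
computations apply on the circle $|\alpha|=1$, where $|\sinh2\alpha|\asymp1$ and
$|p|=\sigma$, so that there are no pole terms. In each case the remainder is
holomorphic in the disc. The maximum principle then gives the formula for
$0<\alpha<1/2$.
\end{Note}

\begin{Lemma}\label{strip}
There is an absolute constant $M_0$ such that all eigenvalues lie in
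$\Pi=\{\lambda:|\RE\lambda|<1,\ \IM\lambda<M_0\sigma\}$.
\end{Lemma}

\begin{proof}
Normalize an eigenfunction by $\|y'\|^2+\alpha^2\|y\|^2=1$. Multiplying
$\eps w''=(ix-\mu)w$ by $\bar y$ and integrating, we get
\[
\mu=\eps(\|w\|^2-\alpha^2)+i\int x(|y'|^2+\alpha^2|y|^2)\,dx+i\int y'\bar y\,dx .
\]
The last integral is imaginary and has modulus at most $1/(2\alpha)$. Also
$\|w\|^2\ge\alpha^2$. Hence $|\RE\lambda|<1$ and $\IM\lambda\le1/(2\alpha)$. An
eigenvalue with $\IM\lambda\ge M_0\sigma$ would thus require $q\le1/(2M_0)$.

Suppose, more generally, that $\IM\lambda\ge M_0\sigma$, $|\RE\lambda|\le1$ and
$q\le M_0^{-1}\min\{|u|,|v|\}^{1/2}$. The segment $[u,v]$ lies in
$\RE z\le-M_0$, where we take $\arg z\in(\pi/2,3\pi/2)$. At $z=u,v$
Lemma~\ref{airy} gives
\[
G_{-1}(z,\pm p)=\frac{ie^{\zeta(z)}(1+O(M_0^{-1}))}{2\sqrt\pi z^{3/4}},\qquad
G_1(z,\pm p)=-\frac{e^{-\zeta(z)}(1+O(M_0^{-1}))}{2\sqrt\pi z^{3/4}} .
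\]
Moreover, $\RE(\zeta(v)-\zeta(u))=\int_{[u,v]}\IM\sqrt z\,|dz|\ge c/h$. So in
the second expression in \eqref{Delta} the term $-U_1\wedge V_{-1}$ exceeds the
other three by a factor $e^{c/h}$, and
\begin{equation}\label{up}
\Delta=\frac{\sinh2\alpha}{2\pi i}\,u^{-3/4}v^{-3/4}e^{\zeta(v)-\zeta(u)}
\bigl(1+O(M_0^{-1})+O(e^{-c/h})\bigr).
\end{equation}
This does not vanish if $M_0$ is large.
\end{proof}

\section{The characteristic equation for all wave numbers}\label{s2}

Near $\lambda=-1$ we use the variable and the function
\[
r=e^{i\pi/6}\frac{1+\lambda}{\sigma}=-\omega u,\qquad
W_q(r)=G_1(u,-p)=\int_0^\infty\exp(qe^{5\pi i/6}t)\Ai(t-r)\,dt .
\]
The zeros of $W_q$ correspond to the eigenvalues of the half-line problem in
\cite{AH1}.

\begin{Lemma}\label{wall}
For each fixed $M'$, with constants depending only on $M'$,
\[
-\frac{\Delta}{2\sinh2\alpha\;G_0(v,p)}=W_q(r)+O\Bigl(\frac{\sigma}{1+q}\Bigr),
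\qquad |r|\le M' .
\]
\end{Lemma}

\begin{proof}
Since $pv-pu=2\alpha$,
\[
e^{-2\alpha}\Delta=\begin{vmatrix}
G_0(v,p)-e^{-2\alpha}G_0(u,p)&G_1(v,p)-e^{-2\alpha}G_1(u,p)\\
e^{-2\alpha}G_0(v,-p)-G_0(u,-p)&e^{-2\alpha}G_1(v,-p)-G_1(u,-p)
\end{vmatrix}.
\]
For bounded $z$ and $\RE p'\le0$, integration by parts gives
$G(z,p')=O(1/(1+|p'|))$. Thus $G_0(u,\pm p)$, $G_1(u,-p)$ and $G_{-1}(u,p)$ are
$O(1/(1+q))$. By \eqref{three}, $G_1(u,p)=O(e^{Cq})$. Consequently
$G_1(u,p)-G_1(u,-p)=O(qe^{Cq})$; for $q\le1$ this follows from analyticity in
$p$.

Next, $|v|\asymp1/\sigma$ and $\arg v$ is close to $-\pi/2$. By \eqref{Gj},
\[
|G_0(v,p)|\gtrsim\frac{e^{c/h}}{1+q},\qquad
\varrho:=\frac{G_0(v,-p)}{G_0(v,p)}=1+O((1+\alpha)h),\qquad
G_1(v,\pm p)=O\Bigl(\frac{e^{-c/h}}{1+q}\Bigr).
\]
In the last estimate the pole term is $O(e^{-2\alpha+Cq})$, and it occurs only
for $\alpha\gtrsim1/h$. Dividing the first column by $G_0(v,p)$, we obtain
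\begin{align*}
-\frac{e^{-2\alpha}\Delta}{G_0(v,p)}
&=G_1(u,-p)-e^{-4\alpha}\varrho\,G_1(u,p)+O\Bigl(\frac{e^{-c/h}}{1+q}\Bigr)\\
&=(1-e^{-4\alpha})W_q(r)+O\Bigl(\frac\sigma{1+q}\Bigr).\qedhere
\end{align*}
\end{proof}

In the rest of $\Pi$ we use the elementary functions
\begin{align*}
X&=\exp\Bigl(\zeta(u)+i\arctan\frac q{\sqrt u}-\frac{\pi i}4\Bigr),&
K&=2\sqrt\pi\,e^{\pi i/4}u^{3/4}\,\frac{\sinh\alpha(1-\lambda)}{\sinh2\alpha},\\
Y&=\exp\Bigl(\zeta(v)-i\arctan\frac q{\sqrt v}+\frac{\pi i}4\Bigr),&
K^*&=2\sqrt\pi\,e^{-\pi i/4}v^{3/4}\,\frac{\sinh\alpha(1+\lambda)}{\sinh2\alpha},
\end{align*}
and we put
\[
\Phi=X^2+Y^2+KX+K^*Y-1,\qquad m=|X|^2+|Y|^2+|KX|+|K^*Y|+1 .
\]
The reflection $\lambda\mapsto-\bar\lambda$, combined with complex conjugation,
interchanges $X,K$ with $Y,K^*$. The small parameter and the local length scale
are
\[
\delta=h(d^{-3/2}+d^{-1/2}),\qquad \ell=h(d^{-1/2}+d^{1/2}),\qquad
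\text{where } d=\min|\lambda\pm1| .
\]
Let $\Pi_M=\{\lambda\in\Pi:d\ge M\sigma\}$, where $M\ge2M_0$ is a large absolute
constant. In $\Pi_M$ we have $0<\arg u<2\pi/3$ and $-2\pi/3<\arg v<0$, so the
arctangents are bounded. For $\RE\lambda\le1/2$ we have
$\delta\asymp|u|^{-3/2}+\sigma|u|^{-1/2}$.

We record two estimates. First, $|K|\lesssim|u|^{3/4}(1+|\lambda|)$ in $\Pi_M$.
For $|\lambda|\le3$,
\begin{equation}\label{Ksize}
|K|\lesssim|u|^{3/4}e^{-\alpha(1+\RE\lambda)},\quad
\text{with $\asymp$ in place of $\lesssim$ if }\RE\lambda\le1/2 .
\end{equation}
Second, $\zeta(u)-\zeta(v)=ig(\mu)/h$, where
\[
g(\mu)=\frac2{3i}\bigl((\mu+i)^{3/2}-(\mu-i)^{3/2}\bigr),\qquad
g'(\mu)=\frac2{\sqrt{\mu+i}+\sqrt{\mu-i}} .
\]
The function $g$ is real for real $\mu$, and
$\RE g'\asymp|g'|\asymp(1+|\mu|)^{-1/2}$ in $\Pi$. Hence
\begin{equation}\label{YX}
|Y|\lesssim|X|\exp\Bigl(-\frac{c|\RE\lambda|}{h(1+|\lambda|)^{1/2}}\Bigr),
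\qquad\RE\lambda\le0 .
\end{equation}
Finally, we normalize the determinant by a nonvanishing factor:
\[
F=-\mathcal N\Delta,\qquad
\mathcal N=\frac{2\pi u^{1/4}v^{1/4}(\sqrt u+p)(\sqrt v-p)}{\sinh2\alpha}\,
e^{\zeta(u)+\zeta(v)} .
\]
Both $F$ and $\Phi$ are real for real $\mu$.

\begin{Lemma}\label{five}
In $\Pi_M$ we have $F=\Phi+O(\delta)\,m$.
\end{Lemma}

\begin{proof}
By symmetry we may assume $\RE\lambda\le0$, so that $|u|\le|v|$. Let
$E(p)=e^{p^3/3}$. By \eqref{three}, $V_1-U_1=V_1+U_{-1}+U_0-E$. Remove the pole
terms of \eqref{Gj} from $V_1$ and $U_{-1}$ and include them in $E$. This
replaces $E(p)$ by $(1-\chi_v)e^{p^3/3}$ and $E(-p)$ by $(1-\chi_u)e^{-p^3/3}$.
Here $\chi_u=1$ implies $q\gtrsim|u|^{1/2}$, and $\chi_u=0$ implies
$q\lesssim|u|^{1/2}$; the same holds for $v$. Keeping the old letters, we have
\begin{equation}\label{seven}
\Delta=V_0\wedge U_{-1}-U_0\wedge V_1+V_0\wedge U_0-V_0\wedge E+U_0\wedge E
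+V_0\wedge V_1-U_0\wedge U_{-1}.
\end{equation}

\emph{The first three terms.} Since
$e^{2\zeta(u)}(\sqrt u+p)/(\sqrt u-p)=iX^2$, formula \eqref{Gj} gives
\[
-\mathcal N\,V_0\wedge U_{-1}
=X^2\,\frac{e^{2\alpha}\one-e^{-2\alpha}\varrho\one}{2\sinh2\alpha},\qquad
\varrho=\frac{(\sqrt u-p)(\sqrt v-p)}{(\sqrt u+p)(\sqrt v+p)}=1+O(q|u|^{-1/2}).
\]
As $qe^{-4\alpha}\lesssim\sigma$, this equals $X^2(1+O(\delta))$. In the same way
\[
\mathcal N\,U_0\wedge V_1=Y^2(1+O(\delta)),\qquad
-\mathcal N\,V_0\wedge U_0=-1+O(\delta).
\]

\emph{The last two terms.} We have
\[
U_0\wedge U_{-1}=\frac{i}{4\pi\sqrt u}
\Bigl(\frac{\one}{(\sqrt u-p)^2}-\frac{\one}{(\sqrt u+p)^2}\Bigr).
\]
Since $q/\sinh2\alpha\lesssim\sigma$, it follows that
$|\mathcal N\,U_0\wedge U_{-1}|\lesssim\delta|v/u|^{3/4}|XY|$. The ratio $|v/u|$
is at most $C/\sigma$, and it is large only near $\lambda=-1$, where
$|Y|\lesssim e^{-c/h}|X|$. So this term is $O(\delta)|X|^2$. Similarly,
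$|\mathcal N\,V_0\wedge V_1|\lesssim\delta|XY|$.

\emph{The terms with $E$.} Using
$e^{\zeta(u)}(\sqrt u+p)=e^{\pi i/4}X\sqrt u\,(1+q^2/u)^{1/2}$, we find
\[
\mathcal N\,V_0\wedge E=\sqrt\pi\,e^{\pi i/4}u^{3/4}X\,
\frac{c_1e^{pv}-c_2e^{-pv}}{\sinh2\alpha},
\]
where
\[
c_1=(1-\chi_u)\Bigl(1+\frac{q^2}u\Bigr)^{1/2}e^{-p^3/3}\one,\qquad
c_2=(1-\chi_v)\Bigl(1+\frac{q^2}u\Bigr)^{1/2}e^{p^3/3}\,
\frac{\sqrt v-p}{\sqrt v+p}\one .
\]
Here $\one=1+O(|v|^{-3/2})$. With $c_1=c_2=1$ the expression would be $KX$. We
have $|c_1|\lesssim1$ and $|c_2|\lesssim1+\alpha$, so
$|\mathcal N\,V_0\wedge E|\lesssim|u|^{3/4}|X|$ throughout $\Pi_M$. We claim that
\begin{equation}\label{KX}
\mathcal N\,V_0\wedge E=KX+O(\delta)m\qquad\text{for }\RE\lambda\le1/2 .
\end{equation}

If $\arg u\le\pi/4$, then $|X|\gtrsim e^{c|u|^{3/2}}$, and both
$\mathcal N\,V_0\wedge E$ and $KX$ are $O(\delta)|X|^2$. On the circle
$|\alpha|=1$ an extra factor $e^{|\lambda|}$ appears, which is absorbed in the
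same way.

If $\arg u\ge\pi/4$, then $|\lambda|\le2$, $|v|\asymp1/\sigma$ and
$\alpha(1+\RE\lambda)=q\IM u\ge cq|u|$. Whatever the values of $\chi_u,\chi_v$,
\[
c_1-1=O(h+q^2/|u|+q^3),\qquad c_2-1=O((1+\alpha)^3h).
\]
We also have $(q^2/|u|+q^3)e^{-cq|u|}\lesssim|u|^{-3}$ and
\[
\frac{|e^{pv}|}{\sinh2\alpha}\asymp e^{-\alpha(1+\RE\lambda)},\qquad
\frac{|e^{-pv}|}{\sinh2\alpha}\lesssim e^{-\alpha}e^{-\alpha(1+\RE\lambda)} .
\]
By \eqref{Ksize} the error is $O(h|KX|+|u|^{-9/4}|X|)=O(\delta)m$. On the circle
$|\alpha|=1$ the same bound holds with $|u|^{3/4}$ in place of $|K|$. This is
what Remark~\ref{small} needs, because $|K|\asymp|u|^{3/4}$ here for real
$\alpha\le1/2$. Thus \eqref{KX} is proved.

By reflection, $-\mathcal N\,U_0\wedge E=K^*Y+O(\delta)m$ if
$\RE\lambda\ge-1/2$ or $\arg v\ge-\pi/4$. In the remaining case $|\lambda|\le3$
and $\RE\lambda<-1/2$. Then both $\mathcal N\,U_0\wedge E$ and $K^*Y$ are
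$O(|v|^{3/4}|Y|)=O(e^{-c/h}|X|)$ by \eqref{YX}. Substitution in \eqref{seven}
completes the proof.
\end{proof}

To study the zeros of $\Phi$, put
\[
k=\max\{1,|K|\},\qquad
S=\{\lambda\in\Pi_M:\RE\lambda\le0,\ |\arg r|\le\pi/12\},
\]
\begin{equation}\label{Theta}
\Theta(\mu)=\frac1h\int_{-1}^1\sqrt{\mu-ix}\,dx
+\arctan\frac{\alpha h}{\sqrt{\mu+i}}+\arctan\frac{\alpha h}{\sqrt{\mu-i}},
\qquad\RE\mu>0 .
\end{equation}
The integral equals $g(\mu)$. Hence $X/Y=-ie^{i\Theta}$ and
$X^2+Y^2=2XY\sin\Theta$. The derivatives of the arctangents are $O(1/|\mu|)$ for
$\RE\mu\ge1/2$, so $\RE\Theta'\asymp|\Theta'|\asymp1/\ell$ there. Thus $\Theta$
is univalent in this part of $\Pi$ and increasing on the real axis.

\begin{Lemma}\label{local}
The following statements hold in $\Pi_M$.

$1^\circ$. If $\RE\lambda\le0$ and $|\lambda|\le3$, then
$|Y|^2+|K^*Y|\lesssim e^{-c|\RE\lambda|/h}(|X|^2+|KX|)$.

$2^\circ$. If $\IM\lambda\le-3/4$, then both $F$ and $\Phi$ have the form
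$2XY(\sin\Theta+O(\delta)e^{|\IM\Theta|})$.

$3^\circ$. If $\RE\lambda\le0$, $\IM\lambda\ge-3/4$ and $\lambda\notin S$, then
$|F|\asymp|\Phi|\asymp m$.

$4^\circ$. Take any sequences $\eps_n$, $\alpha_n$, $\lambda_n\in S$ with
$\delta(\lambda_n)\to0$. Along a subsequence, $\Phi(\mu_n+\ell_ns)/m(\mu_n)$ and
$F(\mu_n+\ell_ns)/m(\mu_n)$ converge locally uniformly in $s$ to one function
\begin{equation}\label{limit}
A_1e^{2as}+A_2e^{2\bar as}+A_3e^{as}+A_4e^{\bar as}+A_5,\qquad
\IM a\ne0,\quad\textstyle\sum|A_j|=1 .
\end{equation}
Its terms are the limits of the five terms of $\Phi$. If
$|\RE\lambda_n|/h_n\to\infty$, then $A_2=A_4=0$.
\end{Lemma}

\begin{proof}
Statement $1^\circ$ follows from \eqref{YX}, \eqref{Ksize} and the reflection of
\eqref{Ksize}; the factor $|v/u|^{3/4}$ is absorbed as in the previous proof.

In $2^\circ$ we may assume $\RE\lambda\le0$. Then
$\arg u\le\arctan\frac43<\pi/3$, so $|X|\gtrsim e^{c|u|^{3/2}}$. The terms $KX$,
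$K^*Y$ and $1$ are therefore $O(\delta)|X|^2$, and
$|X|^2\asymp|XY|e^{|\IM\Theta|}$.

In $3^\circ$ either $\arg u>5\pi/12$ or $\arg u<\pi/4$. In the first case
$|X|\lesssim e^{-c|u|^{3/2}}$ and the term $-1$ dominates. In the second case
$\RE\lambda\le-1/4$ and $X^2$ dominates.

We turn to $4^\circ$. In $S$ and within $O(\ell)$ of it, $\lambda$ is bounded,
$\delta\asymp|u|^{-3/2}\asymp\ell/d$ and $1+\RE\lambda\ge cd$. Also
$|K'/K|\lesssim\alpha+1/d$ and $|K|\lesssim|u|^{3/4}e^{-c\alpha d}$. Considering
separately $\alpha d\le C\ln|u|$ and $\alpha d>C\ln|u|$, we get
\begin{equation}\label{slow}
\ell|K'|\lesssim\delta(1+\alpha d)|K|\lesssim k\,\delta\ln|u| .
\end{equation}
Hence $K(\mu_n+\ell_ns)=K(\mu_n)+o(k(\mu_n))$ for bounded $s$. Further,
\[
\ell\,\frac{d\ln X}{d\mu}=(1+d)\,e^{\frac i2\arg u}+O(\delta).
\]
Along a subsequence this tends to a number $a$ with
$\pi/8\le\arg a\le5\pi/24$. If $|\RE\lambda_n|/h_n\to\infty$, the terms with $Y$
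disappear by $1^\circ$. If $\RE\lambda_n=O(h_n)$, the reflected estimates apply
to $K^*$ and $Y$, with $\bar a$ in place of $a$. This proves the claim for
$\Phi$, and Lemma~\ref{five} gives it for $F$.
\end{proof}

We say that two sets of points, counted with multiplicity, \emph{agree up to
$\rho$ in a region} if some of their points can be paired one to one so that
every point lying in the region is used and paired points differ by at most
$\rho$.

\begin{Theorem}\label{main}
There are absolute constants $\eps_0$, $M_0$, $M$ such that the following holds
for all $\eps<\eps_0$ and all $\alpha>0$.

$1^\circ$. The spectrum of \eqref{os} lies in $\Pi$.

$2^\circ$. In $\Pi_M$ the eigenvalues agree up to $O(\ell\delta^{1/4})$ with the
roots of
\begin{equation}\label{eq}
X^2+Y^2+KX+K^*Y=1 .
\end{equation}

$3^\circ$. In the disc $|\lambda+1|\le M\eps^{1/3}$ they agree up to
$O(\eps^{1/2})$ with the points $-1+e^{-i\pi/6}\eps^{1/3}r_j$, where the $r_j$
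are the zeros of $W_q$. Near $\lambda=1$ the picture is the mirror image.

In $3^\circ$ any fixed number may replace $M$, with constants depending on it.
If $\alpha$ stays bounded and $\eps\to0$, then the eigenvalues in $3^\circ$ are
simple, $W_q$ may be replaced by $W_0(r)=\int_{-r}^\infty\Ai(t)\,dt$, and the
error is $O(\eps^{2/3})$.
\end{Theorem}

\begin{proof}
Statement $1^\circ$ is Lemma~\ref{strip}.

For $2^\circ$, first let $\IM\lambda\le-3/4$. By Lemma~\ref{local}, the zeros of
$F$ and of $\Phi$ satisfy $|\Theta-\pi j|=O(\delta)$ with integer $j$. By
Rouch\'e's theorem each of these discs contains exactly one zero of each
function. In the $\mu$-plane the discs have size $O(\ell\delta)=O(\eps)$. By
symmetry these zeros are real in $\mu$.

Now let $Z$ be the zero set of $\Phi$. We claim that, if $M$ and $1/\eps$ are
large, then for $\lambda\in S$
\begin{equation}\label{lower}
|\Phi(\lambda)|\ge c\,m\,\min\{1,\operatorname{dist}(\lambda,Z)/\ell\}^4,
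\end{equation}
and the disc of radius $\ell$ about $\lambda$ contains at most $C$ points of
$Z$. Otherwise there would be a sequence as in Lemma~\ref{local},~$4^\circ$,
along which one of these bounds fails with $c\to0$ or $C\to\infty$. The limit
\eqref{limit} has five distinct exponents, so its zeros have multiplicity at
most four. By Hurwitz's theorem, the rescaled functions have boundedly many
zeros in $|s|\le1$. Near $s=0$ they factor as $f_n(s)\prod_j(s-s_{n,j})$, with at
most four linear factors and with $f_n(0)$ bounded away from zero. This is a
contradiction.

By \eqref{lower} and Lemmas~\ref{five} and~\ref{local}, we have
$|F-\Phi|<|\Phi|$ outside the discs of radius $C\ell\delta^{1/4}$ about the
points of $Z$. Since $\delta$ is small and $\ell$, $\delta$ vary slowly, each
component of the union of these discs consists of boundedly many discs.
Rouch\'e's theorem on each component gives the required pairing. We double $M$
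so that the components meeting $\Pi_M$ stay where the estimates hold. Near
$\IM\lambda=-3/4$ the zeros are simple and separated by distances
$\asymp\ell$, so the two pairings coincide there.

For $3^\circ$, integration by parts shows that
$(1+q)W_q(r)\to e^{i\pi/6}\Ai(-r)$ locally uniformly as $q\to\infty$. So the
functions $(1+q)W_q$, $0\le q\le\infty$, form a compact family. Since
$\partial_zG=-\Ai(z)-pG$ and the zeros of $\Ai$ are simple, all zeros in this
family are at most double. The argument above, now with exponent $2$ in
\eqref{lower} and with Lemma~\ref{wall}, gives an error $O(\sigma^{1/2})$ in
$r$. This is $O(\eps^{1/2})$ in $\lambda$.

For bounded $\alpha$ we have $W_q=W_0+O(\sigma)$, and it remains to recall that
the zeros of $W_0$ are simple. Indeed, a multiple zero $r$ would satisfy
$\Ai(-r)=0$, so $r>0$. By Sturm's comparison theorem the areas of the successive
arches of $\Ai$ decrease towards $-\infty$. Hence $W_0(r)>0$ at such a point.
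\end{proof}

The exponent $1/4$ allows for nearly multiple roots of \eqref{eq}; we do not
claim that it is optimal. The next two sections give explicit formulas with
smaller errors.

\section{Behaviour of the eigenvalues near the segment $[-1,-i/\sqrt3]$}\label{s3}

As in \cite{DS}, we use the coordinates $t+i\gamma=e^{i\pi/6}(1+\lambda)=\sigma r$.
Write $X=e^{i\psi}$ and $K=2i\kappa$, that is,
\[
\psi=\frac23r^{3/2}+\arctan\frac{qe^{-i\pi/6}}{\sqrt r}-\frac\pi4,\qquad
\kappa=\sqrt\pi\,r^{3/4}\,\frac{\sinh\alpha(1-\lambda)}{\sinh2\alpha}.
\]
Let $\Sigma=\{\lambda\in S:\RE\lambda\le-C_0h|\ln h|\}$, where $C_0$ is a large
absolute constant. By Section~\ref{s2}, every eigenvalue of $\Pi_M$ with
$\RE\lambda\le-C_0h|\ln h|$ lies in $\Sigma$.

\begin{Theorem}\label{seg}
The following holds uniformly in $\alpha>0$.

$1^\circ$. In $\Sigma$ the eigenvalues agree up to $O(\ell\delta^{1/2})$ with
the zeros of $\sin\psi+\kappa$, that is, with the solutions of
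\begin{equation}\label{quant}
\psi=2\pi\bigl(j-\tfrac14\bigr)\pm i\arcosh\kappa,\qquad j\in\mathbb Z .
\end{equation}
Where $|\kappa^2-1|\ge1/2$, they are simple and the error is $O(\ell\delta)$.

$2^\circ$. They lie along the curves
\[
\gamma=\pm\frac{\eps^{1/2}}{t^{1/2}}\bigl(\ln\max\{1,|\kappa|\}+O(1)\bigr).
\]

$3^\circ$. For $0\le t\le2/\sqrt3-Ch|\ln h|$, the number of eigenvalues in
$\Sigma\cup\{|r|\le M\}$ with first coordinate at most $t$ is
$\frac{2}{3\pi}\eps^{-1/2}t^{3/2}+O(1)$.

If $\alpha$ stays bounded and $\eps\to0$, the eigenvalues in $\Sigma$ are simple
and form two sequences, indexed by consecutive integers $j$, with
\begin{equation}\label{fixed}
r^{3/2}=3\pi\bigl(j-\tfrac18\bigr)\pm\tfrac{3i}2\ln2\kappa+O(1/j).
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma~\ref{local},~$1^\circ$, in $\Sigma$ we have
\[
F=X^2+KX-1+O(\delta)m=2iX(\sin\psi+\kappa)+O(\delta)m .
\]
Repeat the proof of Theorem~\ref{main} with $X^2+KX-1$ in place of $\Phi$. The
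limit functions $A_1e^{2as}+A_3e^{as}+A_5$ have at most double zeros. A double
zero requires $A_3^2=4A_1A_5\ne0$, that is, $\kappa^2\to1$. So \eqref{lower}
holds with exponent $2$, and with exponent $1$ where $|\kappa^2-1|\ge1/2$. This
proves $1^\circ$.

The term $X^2$ dominates if $|X|\ge Ck$. The term $KX$ dominates if
$C/k\le|X|\le k/C$. The term $-1$ dominates if $|X|\le1/(Ck)$. Hence
$|\IM\psi|=\ln k+O(1)=O(\ln|r|)$ at an eigenvalue. Then
$\arg r=O(|r|^{-3/2}\ln|r|)$, and therefore
\begin{equation}\label{psit}
\psi=\tfrac23t^{3/2}/h+i\gamma t^{1/2}/h+O(1).
\end{equation}
This proves $2^\circ$.

For $3^\circ$ use $\psi$ as a coordinate, noting that
$d\psi/dr=r^{1/2}(1+O(\delta))$. Apply the argument principle to the region
$\psi_1\le\RE\psi\le\psi_2$, $|\IM\psi|\le\ln\RE\psi$, where $\psi_1$ is a large
constant. Since $k\lesssim|\psi|^{1/2}$, the term $-1$ dominates on the upper
side and $X^2$ on the lower side. These sides contribute
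$2(\psi_2-\psi_1)+O(1)$ to the increment of $\arg F$.

On a vertical side, one term dominates outside two intervals of bounded length.
There $\arg X$ is constant, and by \eqref{slow} $\arg K$ changes by $O(1)$ on
the part where $KX$ dominates. By Lemma~\ref{local},~$4^\circ$, a strip of unit
width about the side contains $O(1)$ zeros. We may therefore shift the side to
keep it at distance $c$ from the zeros. By the same lemma, $d\ln F/d\psi$ is
then bounded on the two intervals.

So the region contains $(\psi_2-\psi_1)/\pi+O(1)$ zeros. By \eqref{psit}, and
since any disc $|r|\le C$ contains $O(1)$ eigenvalues, $3^\circ$ follows.

For bounded $\alpha$, \eqref{Ksize} gives $|\kappa|\ge2$ and
$|\kappa|^{-2}\asymp\delta\asymp1/j$ in $\Sigma$. Thus
$\arcosh\kappa=\ln2\kappa+O(1/j)$, and the arctangent in $\psi$ is $O(1/j)$. By
\eqref{slow}, the derivative of $\arcosh\kappa$ with respect to $\psi$ is small.
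So \eqref{quant} has one root for each $j$ and each sign, and \eqref{fixed}
follows.
\end{proof}

\begin{Note}
The real and imaginary parts of \eqref{fixed} give the formulas of
\cite[Theorem~5]{DS}, where the remainder is $O(j^{-1/2})$. For large $\alpha$
the picture changes. On the segment,
$|\kappa|\asymp t^{3/4}\eps^{-1/4}e^{-\sqrt3\alpha t/2}$. If
$\alpha=a\ln(1/\eps)$ with $a>1/4$, the two curves merge near
$t=1/(2\sqrt3a)$, before they reach the knot. If $\alpha\gtrsim\eps^{-1/3}$,
then $\kappa=O(1)$ and there is no logarithmic splitting.
\end{Note}

\section{Behaviour of the eigenvalues near the ray and the knot}\label{s4}

Put $\mu_0=1/\sqrt3$, $b=(3/4)^{1/4}$, $\nu=e^{i\pi/6}$ and
$\theta=\frac23(2/\sqrt3)^{3/2}$. Define
\[
L=\ln k(\mu_0)=\max\bigl\{0,\tfrac14\ln\tfrac1\eps-\alpha\bigr\}+O(1),\qquad
\mu^\pm=\mu_0\pm hL/b .
\]
We call $-i\mu^-$ the upper knot and $-i\mu^+$ the lower knot. Introduce a local
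variable $s$ by $\mu=\mu_0+bhs$, and consider the disc $|s|\le C_1|\ln h|$, where
$C_1$ is a large absolute constant. By Taylor's formula and \eqref{slow}, in
this disc
\begin{equation}\label{taylor}
\zeta(u)=\frac{i\theta}h+\nu s+O(h\ln^2h),\qquad
K=K(\mu_0)+O(e^Lh\ln^2h).
\end{equation}
The reflected formulas hold for $\zeta(v)$ and $K^*$. Thus $k\asymp e^L$,
$|Y/X|\asymp e^{\IM s}$, and
\[
\max\{|X|,|Y|\}\asymp e^{\xi},\qquad
\text{where }\xi=\tfrac12\bigl(\sqrt3\RE s+|\IM s|\bigr).
\]

Outside the disc, near the imaginary axis and above the knot, we have
$|X|,|Y|\ll h^{1/2}\lesssim1/k$, so there are no eigenvalues. Hence the next two
theorems cover the strip $|\RE\lambda|\le C_0h|\ln h|$ left out in
Section~\ref{s3}.

\begin{Theorem}\label{ray}
Number all the eigenvalues $\lambda_1,\lambda_2,\dots$ by decreasing imaginary
part, counting multiplicity. For every $\alpha>0$, those with
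$-\IM\lambda_n\ge\mu^++Ch$ are simple and purely imaginary, and
\[
\lambda_n=-i\Bigl(\rho_n+O\bigl(\eps+he^{-c(\rho_n-\mu^+)/h}\bigr)\Bigr),
\qquad\Theta(\rho_n)=\pi(n+1).
\]
Here $\Theta$ is given by \eqref{Theta}, and $\rho_n>1/2$.
\end{Theorem}

\begin{proof}
Let $\mu^+\le\RE\mu\le3/4$ and $\IM\mu\le0$. In the disc,
$k/|X|\asymp e^{L-\xi}\le e^{-b(\RE\mu-\mu^+)/h}$. Outside it we have
$\arg u\le\pi/3-c|\mu-\mu_0|$, so $\RE\zeta(u)\ge c|\mu-\mu_0|/h$, while
$k\lesssim h^{-1/2}$. In both cases $k/|X|\lesssim e^{-c(\RE\mu-\mu^+)/h}$.
Together with Lemma~\ref{local},~$1^\circ$ and~$2^\circ$, this gives, for all
$\RE\mu\ge\mu^+$,
\begin{equation}\label{sine}
F=2XY\bigl(\sin\Theta+O(\mathcal E)e^{|\IM\Theta|}\bigr),\qquad
\mathcal E=\delta+e^{-c(\RE\mu-\mu^+)/h}.
\end{equation}
For $\RE\mu\ge\mu^++Ch$ the quantity $\mathcal E$ is small. By Rouch\'e's
theorem there is exactly one zero in each disc $|\Theta-\pi j|=O(\mathcal E)$,
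and there are no others. By symmetry these zeros are real. Since
$\Theta'\asymp1/\ell$ and $\ell\delta\asymp\eps$, we obtain the stated formula
with $\pi(n+n_0)$ in place of $\pi(n+1)$, for some integer
$n_0=n_0(\alpha,\eps)$.

To find $n_0$, fix $\alpha$ and $\eps$. As $n\to\infty$,
$i\lambda_n=(\pi h/2)^2(n+n_0)^2+O(1)$. Since $\Delta$ has order at most $1/2$,
it is a constant multiple of the canonical product over its zeros. Comparing
this product with the one for $\sinh$, we get
\[
|\Delta|\asymp|\mu|^{-n_0-1/2}e^{2\sqrt{|\mu|}/h},\qquad\mu\to-\infty,
\]
with constants depending on $\alpha$ and $\eps$. On the other hand, \eqref{up}
gives $|\Delta|\asymp|\mu|^{-3/2}e^{2\sqrt{|\mu|}/h}$. Hence $n_0=1$.
\end{proof}

\begin{Theorem}\label{knot}
There is an absolute constant $C$ such that, for every $\alpha>0$, the
eigenvalues in the disc $|s|\le C_1|\ln h|$ are arranged as follows.

$1^\circ$. There are none with $\xi<-L-C$.

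$2^\circ$. Those with $\xi>L+C$ are simple and purely imaginary. They satisfy
$\Theta=\pi j+O(h+e^{L-\xi})$, one for each $j$, and $d\Theta/ds=1+o(1)$.

$3^\circ$. Those with $|\xi|<L-C$ are also simple and purely imaginary. They
satisfy
\[
\Xi:=\RE\psi+\arg\kappa=\pi j+O(h+e^{|\xi|-L}),
\]
one for each $j$, and $d\Xi/ds=\frac12+o(1)$. Their number is
$2L/(\sqrt3\pi)+O(1)$.

$4^\circ$. All others lie within $O(h)$ of the two broken lines $\xi=\pm L$,
whose vertices are the knots. If $L\ge C$, then for $\IM s\le-C$ they form two
chains of simple eigenvalues, on which
\[
X=-K(1+O(\mathcal E))\quad\text{and}\quad X=K^{-1}(1+O(\mathcal E)),\qquad
\mathcal E=h+e^{-2L}+e^{-|\IM s|}.
\]
\end{Theorem}

\begin{proof}
In the disc $\delta\asymp h$, and the three groups of terms
\[
\{X^2,Y^2\},\qquad\{KX,K^*Y\},\qquad\{-1\}
\]
have sizes $\asymp e^{2\xi}$, $O(e^{L+\xi})$ and $1$. If $L\ge C$, the size of
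the middle group is $\asymp e^{L+\xi}$.

For $\xi<-L-C$ the term $-1$ dominates, which gives $1^\circ$. For $\xi>L+C$
formula \eqref{sine} holds with $\mathcal E=h+e^{L-\xi}$. Since
$\nu-\bar\nu=i$, we have $d\Theta/ds=1+o(1)$, and $2^\circ$ follows as in
Theorem~\ref{ray}.

For $|\xi|<L-C$ the middle group dominates. Define a holomorphic function $\Xi$
by $KX/(K^*Y)=-e^{2i\Xi}$. On the real axis it equals $\RE\psi+\arg\kappa$ for a
suitable branch. By \eqref{slow}, $d\Xi/ds=\frac12d\Theta/ds+o(1)$. Up to a
nonvanishing factor,
\[
F=\sin\Xi+O(h+e^{|\xi|-L})e^{|\IM\Xi|}.
\]
Rouch\'e's theorem and symmetry give $3^\circ$; the interval between the knots
has length $4L/\sqrt3$ in $s$.

The first claim of $4^\circ$ follows from $1^\circ$--$3^\circ$. For $\IM s\le-C$
we have $F=X(X+K)+O(\mathcal E)m$ near $\xi=L$ and $F=KX-1+O(\mathcal E)m$ near
$\xi=-L$. Another application of Rouch\'e's theorem proves the second claim.
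\end{proof}

Thus the two upper curves meet the imaginary axis at the upper knot, and the two
lower curves meet it at the lower knot. Between the knots the eigenvalues lie on
the axis with half the density that they have just below the lower knot. The two
knots are within $O(h)$ of each other exactly when
$\alpha\ge\frac14\ln\frac1\eps-O(1)$.

\begin{Note}
For fixed $\alpha$,
\[
\mu^+=\frac1{\sqrt3}+\frac13\Bigl(\frac34\Bigr)^{3/4}\eps^{1/2}\ln\frac1\eps
+O(\eps^{1/2}).
\]
The constant here is the one that bounds the domain treated in
\cite[Theorem~6]{DS}, so that domain extends as far as the lower knot allows.
The exponential term in Theorem~\ref{ray} is needed near this knot. At
consecutive real zeros of $\sin\Theta$, the argument of $X$ changes by about
$\pi/2$. At one of the two, therefore, $|KX+K^*Y|\asymp|KX|$, and the eigenvalue
is displaced by an amount $\asymp hk/|X|$ as long as this is much larger than
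$\eps$. So the remainder $O(\eps)$ stated in \cite{DS} holds only farther from
the knot.
\end{Note}

\section{Multiple eigenvalues}\label{s5}

In this section $\alpha$ is fixed, and constants may depend on it. Put
\[
\varphi=\arg\sinh\alpha(1+i/\sqrt3),\qquad\beta=\varphi+\pi/2 .
\]
For small $\eps$ we have $K(\mu_0)=e^{L+i\beta}$, where
\[
L=\ln\Bigl(2\sqrt\pi\,\bigl(2/\sqrt3\bigr)^{3/4}\eps^{-1/4}\,
\frac{|\sinh\alpha(1+i/\sqrt3)|}{\sinh2\alpha}\Bigr).
\]
The upper and lower knots are modelled by the polynomials
\[
P_-=e^{i\beta}\xx+e^{-i\beta}\yy-1,\qquad
P_+=\xx^2+\yy^2+e^{i\beta}\xx+e^{-i\beta}\yy .
\]
Let $\mathcal D=\nu\xx\partial_\xx+\bar\nu\yy\partial_\yy$. We consider the
solutions of $P_\pm=\mathcal DP_\pm=0$ with $\xx\yy\ne0$, and we call a solution
\emph{real} if $\yy=\bar\xx$.

\begin{Lemma}\label{conic}
$1^\circ$. For $P_-$ there is one solution,
$\xx=\bar\yy=e^{i(\pi/3-\beta)}$, and it is transversal.

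$2^\circ$. Let $\varphi\not\equiv\pi/6,\pi/4\pmod{\pi/2}$. Then for $P_+$ there
are three solutions, all transversal. They are $\xx=\varrho e^{i\vartheta}$,
$\yy=\varrho e^{-i\vartheta}$, where
\begin{equation}\label{trig}
\cos\Bigl(3\vartheta+\beta+\frac\pi6\Bigr)
+\sqrt3\cos\Bigl(\vartheta-\beta+\frac\pi3\Bigr)=0,\qquad
\varrho=-\frac{\cos(\vartheta+\beta)}{\cos2\vartheta}.
\end{equation}
All three are real if $\pi/6<\varphi<\pi/4\pmod{\pi/2}$. Otherwise exactly one
is real.

$3^\circ$. Only for countably many $\varphi$ does a non-real solution satisfy
\begin{equation}\label{res}
\arg(\xx\yy)\equiv\sqrt3\ln|\yy/\xx|\pmod{2\pi}.
\end{equation}
\end{Lemma}

\begin{proof}
The system in $1^\circ$ is linear and is solved directly.

In $2^\circ$, with complex $\varrho\ne0$ and $\vartheta$, the system reads
\[
\varrho\cos2\vartheta+\cos(\vartheta+\beta)=0,\qquad
2\varrho\cos(2\vartheta+\pi/6)+\cos(\vartheta+\beta+\pi/6)=0 .
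\]
Eliminating $\varrho$ gives the first equation in \eqref{trig}, a cubic in
$e^{2i\vartheta}$. If one of $\cos2\vartheta$ and $\cos(\vartheta+\beta)$
vanishes at a root, then so does the other, and this forces
$\varphi\equiv\pi/4\pmod{\pi/2}$. So each root modulo $\pi$ gives one solution.

With $\eta=\vartheta-\beta+\pi/3$ and $\phi=4\varphi-5\pi/6$, the equation
becomes $\cos(3\eta+\phi)+\sqrt3\cos\eta=0$. At a multiple root we also have
$\sqrt3\sin(3\eta+\phi)+\sin\eta=0$. Then $\cos^2\eta=1/4$ and
$\phi\equiv\pm\pi/6\pmod{2\pi}$, which are the excluded values of $\varphi$.
There are three real roots at $\phi=0$ and one at $\phi=\pi$, and this number
can change only at a multiple root. Together with the origin, the two conics
have exactly four common points. By B\'ezout's theorem all of them are
transversal.

The two non-real solutions depend analytically on $\varphi\in(\pi/4,2\pi/3)$,
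and both sides of \eqref{res} are unchanged by a shift of $\varphi$ by $\pi/2$.
To prove $3^\circ$ it is thus enough to find one $\varphi$ at which \eqref{res}
fails. Take $\varphi=11\pi/24$, so that $\phi=\pi$. The non-real roots are
$\eta=\pm i\eta_0$ with $\cosh2\eta_0=(1+\sqrt3)/2$, and
\[
\varrho=-\frac{\cos(19\pi/12\pm i\eta_0)}{\cos(5\pi/4\pm2i\eta_0)} .
\]
This number is purely imaginary, because
$\cosh2\eta_0=2\tan(5\pi/12)\sinh^2\eta_0$. Hence
$\arg(\xx\yy)=\arg\varrho^2=\pi$, whereas
$\sqrt3\,\bigl|\ln|\yy/\xx|\bigr|=2\sqrt3\eta_0<\pi$.
\end{proof}

Call $\alpha$ \emph{exceptional} if $\varphi(\alpha)$ is one of the values
excluded in $2^\circ$ or one of the countably many values in $3^\circ$. Since
$\varphi$ is a nonconstant analytic function of $\alpha$, the exceptional set is
countable. The value $\alpha=1$ is not exceptional, because
$\tan\varphi(1)=\tan(1/\sqrt3)/\tanh1=0.85\ldots$ gives
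$\pi/6<\varphi(1)<\pi/4$.

\begin{Theorem}\label{mult}
Let $\alpha$ be fixed and not exceptional. To each real solution $\xx_*$ of
$P_\pm=\mathcal DP_\pm=0$ and each large integer $n$ there corresponds a
critical value of $h=(\alpha R)^{-1/2}$, with
\begin{equation}\label{crit}
\frac\theta h\pm\frac L{\sqrt3}
=2\pi n+\frac\pi4+\arg\xx_*-\frac{\ln|\xx_*|}{\sqrt3}
+O\Bigl(\frac{\ln^2n}n\Bigr).
\end{equation}
At this value problem \eqref{os} has a purely imaginary double eigenvalue
\[
\lambda=-i\Bigl(\mu^\pm+\frac hb\ln|\xx_*|+O(h^2\ln^2h)\Bigr),
\]
which is a square-root branch point with respect to $R$. For large $R$ there are
no other multiple eigenvalues.

Thus there is one sequence of collisions at the upper knot. At the lower knot
there are three sequences if $\pi/6<\varphi<\pi/4\pmod{\pi/2}$, in particular
for $\alpha=1$, and one otherwise. The sequence at the upper knot exists for
exceptional $\alpha$ as well.
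\end{Theorem}

\begin{proof}
For fixed $\alpha$ and $\mu$ near $\mu_0$, the proof of Lemma~\ref{five} also
applies to complex $h$ with small argument. Indeed, $p$ is then small, there are
no pole terms, and $|u|\asymp|v|$.

Choose a sign and a small real $h_0$, and let $L$ and $\mu^\pm$ be evaluated at
$h_0$. Introduce bounded complex variables $s,\tau$ by
\[
\mu=\mu^\pm+bh_0s,\qquad\theta/h=\theta/h_0+\tau .
\]
Put $\Lambda=\theta/h_0\pm L/\sqrt3-\pi/4$ and
\begin{equation}\label{xy}
\xx=e^{i(\Lambda+\tau)+\nu s},\qquad\yy=e^{-i(\Lambda+\tau)+\bar\nu s}.
\end{equation}
As in \eqref{taylor}, $X=e^{\pm L}\xx$, $Y=e^{\pm L}\yy$ and $K=e^{L+i\beta}$, up
to factors $1+O(h_0\ln^2h_0)$; the same holds for $K^*=e^{L-i\beta}$. Also
$e^{-2L}\asymp h_0$. Therefore $F$ (for the sign $-$) or $e^{-2L}F$ (for the
sign $+$) equals
\begin{equation}\label{model}
P_\pm(\xx,\yy)+O(h_0\ln^2h_0).
\end{equation}
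By Cauchy's estimates this can be differentiated in $s$ and $\tau$. The map
$(s,\tau)\mapsto(\xx,\yy)$ is locally biholomorphic, and $\partial_s$ acts as
$\mathcal D$.

Given $\xx_*$ and $n$, let $h_0$ solve \eqref{crit} without the remainder. Then
$(s,\tau)=(\frac2{\sqrt3}\ln|\xx_*|,0)$ corresponds to $(\xx_*,\bar\xx_*)$. By
transversality and the inverse function theorem, the system $F=\partial_sF=0$
has exactly one solution in a fixed neighbourhood of this point. The solution
lies within $O(h_0\ln^2h_0)$ of the point. Since $F$ is real for real $s,\tau$,
uniqueness shows that the solution is real. The Jacobian there is
$-\partial_\tau F\,\partial_s^2F\ne0$. So the zero is exactly double and is a
square-root branch point. Since $h_0\asymp1/n$, this proves the existence
statements. For $P_-$ no condition on $\alpha$ was used.

Conversely, take any sequence of multiple eigenvalues with $\eps\to0$ and
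$\RE\lambda\le0$. By Theorems~\ref{main} and~\ref{ray} and Lemma~\ref{local},
they eventually lie in $S$, and $|r|\to\infty$. Hence $k\to\infty$. The limit
\eqref{limit} has a multiple zero, so at least three of its terms are present.
The terms $X^2$ and $-1$ cannot both survive, since
$|KX|^2/|X^2|=k^2\to\infty$. So a term with $Y$ survives. Then
$\RE\lambda=O(h)$, $|Y|\asymp|X|$ and $|K^*|\asymp|K|$. Three terms can now
survive only if $|X|\asymp k^{\pm1}$. This means that $\lambda$ is within $O(h)$
of one of the knots.

Apply \eqref{model} with $h_0=h$ and $\tau=0$. Along a subsequence,
$(\xx,\yy)$ tends to a solution of $P_\pm=\mathcal DP_\pm=0$ with $\xx\yy\ne0$.
By \eqref{xy}, $\xx\yy=e^{\sqrt3s}$ and $|\yy/\xx|=e^{\IM s}$, so this solution
satisfies \eqref{res}. Since $\alpha$ is not exceptional, it is a real solution
$(\xx_*,\bar\xx_*)$. Therefore
\[
s\to\tfrac2{\sqrt3}\ln|\xx_*|,\qquad
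\Lambda\to\arg\xx_*-\tfrac1{\sqrt3}\ln|\xx_*|\pmod{2\pi}.
\]
By the uniqueness proved above, the eigenvalues of this subsequence are
eventually among those already found.
\end{proof}

\end{document}
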